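\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}[lem]{Remark}
\newtheorem{theo}[lem]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vp}{\varphi}
\newcommand{\demend}{\hfill$\Box$\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Exact distribution and sharp large deviations\\ for Yule's nonsense correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The empirical correlation of two independent Brownian motions is the limit of the nonsense correlations observed by Yule in 1926. Its law has so far been known through moments and simulations. We determine its density, as a single integral of a rapidly convergent series against the reciprocal of an arithmetic-geometric mean. The formula comes from an identity which holds for two Gaussian vectors with a common covariance operator, independent or not. We deduce a complete expansion of the tails at $\pm1$, the exact rate of convergence $n^{-2}$ for Gaussian random walks, and sharp large deviations for stable and explosive Ornstein-Uhlenbeck processes.
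\end{abstract}

\noindent{\bf A.M.S. Classification:} 60F10, 60G15, 62E15, 62M10.\\
{\bf Key words:} Nonsense correlation, Spurious regression, Exact distribution, Large deviations, Ornstein-Uhlenbeck process.

\section{Introduction.}

Let $(X_t)$ and $(Y_t)$ be two Ornstein-Uhlenbeck processes with the same drift $\theta\in\R$,
\begin{equation}\label{OU}
dX_t=\theta X_t\,dt+dB_t,\qquad dY_t=\theta Y_t\,dt+dW_t,\qquad X_0=Y_0=0,
\end{equation}
driven by standard Brownian motions with constant correlation $r\in(-1,1)$. If $\overline X_T$ and $\overline Y_T$ denote the time averages over $[0,T]$, the empirical correlation of the two paths is
\begin{equation}\label{RHO}
\rho_T=\frac{\int_0^T(X_t-\overline X_T)(Y_t-\overline Y_T)\,dt}
{\bigl(\int_0^T(X_t-\overline X_T)^2dt\,\int_0^T(Y_t-\overline Y_T)^2dt\bigr)^{1/2}}.
\end{equation}
Its behavior depends on the sign of $\theta$. In the stable case $\theta<0$ it converges to $r$. For $r=0$, $\sqrt T\rho_T$ is then asymptotically $\cN(0,-1/\theta)$, see \cite{ERZ}, and \cite{DEV} for rates. In the explosive case $\theta>0$ it converges to a random sign. In the unstable case $\theta=0$ its law does not depend on $T$, and we simply write $\rho$.

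The case $\theta=r=0$ has a long history. Yule \cite{Y} observed that the sample correlation $\rho^{(n)}$ of two independent random walks with $n$ steps is often large, and he asked for its distribution. Granger and Newbold \cite{GN} brought the phenomenon into econometrics under the name of spurious regression. Phillips \cite{P} proved that $\rho^{(n)}$ converges in law to $\rho$, and that the regression $t$-statistic divided by $\sqrt n$ converges to $\rho/\sqrt{1-\rho^2}$. The first exact information on this limit is due to Ernst, Shepp and Wyner \cite{ESW}.

\begin{theo}\label{T-ESW}
If $\theta=r=0$, then $\E[\rho^2]$ equals an explicit double integral, whose value is close to $0.24052$.
\end{theo}

Ernst, Rogers and Zhou \cite{ERZ} then computed the moments up to order sixteen and used them to approximate the density. Ernst, Huang and Viens \cite{EHV} obtained the second moment for Gaussian random walks, together with the following rate.

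\begin{theo}\label{T-EHV}
For two independent Gaussian random walks, the Wasserstein distance between $\rho^{(n)}$ and $\rho$ is $\cO(1/n)$.
\end{theo}

To our knowledge, neither the density of $\rho$ nor its behavior near $\pm1$ has been determined. This contrasts with independent Gaussian observations, for which the density goes back to Fisher \cite{F} and sharp large deviations are given in \cite{TZ}. For stationary autoregressive series, approximate densities were proposed by McGregor \cite{MG}.

In this paper we find the law of $\rho_T$ for all $\theta$, $r$ and $T$. We obtain its tails in the three cases, and we replace the bound in Theorem \ref{T-EHV} by the exact order $n^{-2}$.

The starting point is the method of Bercu, Coutin and Savy \cite{BCS} for the drift estimator, which continues \cite{BR} and \cite{BD}. They rewrite a deviation of a self-normalized statistic as the event that one quadratic functional is positive. They compute the Laplace transform of this functional and invert it, even when the best tilt approaches the boundary of its domain. The method does not apply directly to \eqref{RHO}, whose denominator is not quadratic. We show that the law of $\rho_T$ is nevertheless an explicit transform of the law of a ratio to which it does apply. This step uses rotation invariance and Abel's inversion formula. Rotation invariance has served a related purpose in the study of the principal moments of inertia of planar polymers and Brownian curves \cite{SG,FD}.

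\section{A key lemma.}

Let $U$ and $V$ be independent centered Gaussian vectors in a separable real Hilbert space, with the same covariance operator $K$. We assume that the eigenvalues $\mu_1\ge\mu_2\ge\cdots$ of $K$ satisfy $\mu_3>0$. Put $X=U$ and $Y=rU+\sqrt{1-r^2}\,V$, and define $\zeta$ and $\delta$ by
$$
\frac{\langle X,Y\rangle}{\|X\|\,\|Y\|}=\tanh\zeta,\qquad r=\tanh\delta .
$$
This covers \eqref{RHO}, with the centered paths seen as elements of $L^2[0,T]$.

The auxiliary statistic is $L=\log(\|U\|/\|V\|)$. Its tail is the probability that a quadratic functional is nonnegative,
$$
F(s)=\p(L\ge s)=\p(Z(s)\ge0),\qquad Z(s)=\|U\|^2-e^{2s}\|V\|^2 .
$$
We write
$$
\vp(\lambda)=\E\Bigl[\exp\Bigl(-\frac\lambda2\|U\|^2\Bigr)\Bigr]=\prod_{k\ge1}(1+\mu_k\lambda)^{-1/2},
$$
which extends holomorphically to $\mathbb C\setminus(-\infty,-1/\mu_1]$. The arithmetic-geometric mean $M(\alpha,\beta)$ of two positive numbers is given by Gauss's formula
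\begin{equation}\label{AGM}
\frac{\pi}{2M(\alpha,\beta)}=\int_0^{\pi/2}\!\!\frac{d\psi}{\sqrt{\alpha^2\cos^2\psi+\beta^2\sin^2\psi}}
=\int_0^\infty\!\!\frac{du}{\sqrt{(u^2+\alpha^2)(u^2+\beta^2)}} .
\end{equation}
We set $m(z,s)=M(\alpha,\beta)$, where
\begin{equation}\label{DEFM}
\begin{aligned}
\alpha^2&=\cosh s\,\cosh z\,\cosh\delta,\\
4\beta^2&=\bigl(\cosh s+\cosh(z-\delta)\bigr)\bigl(\cosh s+\cosh(z+\delta)\bigr).
\end{aligned}
\end{equation}
For $r=0$, one step of the arithmetic-geometric iteration shows that $m(z,s)=M(\cosh s,\cosh z)$.

\begin{lem}\label{L-KEY}
a) For $0<y_0<1/\mu_1$ and $s\in\R$,
\begin{equation}\label{INV}
F(s)=\frac1{2\pi i}\int_{y_0-i\infty}^{y_0+i\infty}\vp(-y)\,\vp(e^{2s}y)\,\frac{dy}{y}.
\end{equation}
The function $F$ is smooth, the density $q=-F'$ of $L$ is even, and $F$ and each of its derivatives are $\cO(e^{-3s})$ as $s\to+\infty$.

\noindent b) The random variable $\zeta$ has density
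\begin{equation}\label{DENS}
g(z)=-\cosh z\int_{|z-\delta|}^\infty\frac{\bigl(q(s)\cosh s\bigr)'}{m(z,s)}\,ds .
\end{equation}
If $r=0$, we also have $\E[\tanh^2\zeta]=\E[L\tanh L]$.

\noindent c) For $z\ge\delta$,
\begin{equation}\label{TAIL}
\p(\zeta\ge z)=A(z)F(z-\delta)+\int_0^\infty C(z,u)F(z-\delta+u)\,du,
\end{equation}
where
$$
A(z)=\Bigl(\frac{\cosh z\,\cosh(z-\delta)}{\cosh\delta}\Bigr)^{1/2}
$$
and the kernel $C$, given by \eqref{DEFC} below, does not depend on $K$. The ratio $C(z,u)/A(z)$ is a real-analytic function of $(e^{-2z},u)$, up to and including $e^{-2z}=0$. It is $\cO(e^u)$ uniformly in $z\ge\delta$, and its value at $(0,0)$ is $(4+r)/8$.
\end{lem}

\noindent{\bf Proof.} See Appendix A.\demend

\begin{rem}
If $K$ is the identity of $\R^\nu$, then $q(s)$ is proportional to $\cosh^{-\nu}s$. For $r=0$, \eqref{DENS} and the homogeneity of $M$ give a density proportional to $\cosh^{1-\nu}z$, which is Fisher's law. Formula \eqref{DENS} extends his result to an arbitrary covariance operator.
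\end{rem}

\section{Exact distribution and sharp large deviations.}

We begin with the unstable case, which contains Yule's problem.

\begin{theo}\label{T-YULE}
Let $\theta=0$.

\noindent a) The density of $\rho$ at $c=\tanh z$ is $g(z)\cosh^2z$, where $g$ is given by \eqref{DENS} with $q=-F'$ and, for $a=e^s$,
\begin{equation}\label{SERIES}
F(s)=\frac{\sqrt a}{\pi^{3/2}}\sum_{j=0}^\infty\binom{2j}{j}\frac{e^{-(4j+1)\pi a/4}}{4^j}
\left|\Gamma\Bigl(\frac{1+i(4j+1)a}{4}\Bigr)\right|^2 .
\end{equation}
This series can be differentiated term by term any number of times.

\noindent b) In particular, for $r=0$, the nonsense correlation has density
\begin{equation}\label{YULE}
f(c)=-\frac1{(1-c^2)^{3/2}}\int_{\artanh|c|}^\infty
\frac{\bigl(q(s)\cosh s\bigr)'}{M\bigl(\cosh s,(1-c^2)^{-1/2}\bigr)}\,ds,\qquad |c|<1,
\end{equation}
and
\begin{equation}\label{VAR}
\E[\rho^2]=2\int_0^\infty q(s)\,s\tanh s\,ds .
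\end{equation}
\end{theo}

\begin{rem}
Only the values $s\ge0$ are needed, and there the series converges very quickly. At $s=0$, where $F=1/2$, its first two terms are approximately $0.4998$ and $0.0002$. The trapezoidal rule with step $0.4$ in \eqref{VAR} gives $0.2405$, in agreement with Theorem \ref{T-ESW}.
\end{rem}

The next result describes how often the correlation is almost perfect.

\begin{theo}\label{T-TAIL}
Let $\theta=0$ and
$$
a_c=\Bigl(\frac{(1+c)(1-r)}{(1-c)(1+r)}\Bigr)^{1/2}.
$$
One can find coefficients $b_k$, depending only on $r$, for which
\begin{equation}\label{SHARP0}
\p(\rho\ge c)=\frac4{\sqrt\pi}\Bigl(\frac{1-rc}{1-c^2}\Bigr)^{1/2}\exp\Bigl(-\frac{\pi a_c}2\Bigr)
\left[1+\sum_{k=1}^p\frac{b_k}{a_c^k}+\cO\Bigl(\frac1{a_c^{p+1}}\Bigr)\right]
\end{equation}
as $c\to1$, at every order $p$. The first one is $b_1=(4+r)/(4\pi)$. The tail at $-1$ is obtained by changing $r$ into $-r$.
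\end{theo}

\begin{rem}
For $r=0$, the limit of the normalized $t$-statistic in a spurious regression therefore satisfies
$$
\p\Bigl(\frac{\rho}{\sqrt{1-\rho^2}}\ge t\Bigr)\sim\frac{4t}{\sqrt\pi}\,e^{-\pi t},\qquad t\to\infty .
$$
For large $a$, the tilt minimizing $\vp(-y)\vp(a^2y)$ lies at a distance of order $1/a$ from the boundary $1/\mu_1=\pi^2$. This is the boundary regime of \cite{BCS}, where the first eigenvalue produces a chi-square factor in place of a Gaussian one. In the present case the inversion can be carried out exactly, which yields the Gamma functions in \eqref{SERIES}.
\end{rem}

We now return to discrete time. Let $\rho^{(n)}$ be the sample correlation of the first $n$ positions of two random walks, whose pairs of steps are independent standard Gaussian pairs with correlation $r$.

\begin{theo}\label{T-RW}
a) For $n\ge4$, the law of $\artanh\rho^{(n)}$ is given by \eqref{INV} and \eqref{DENS} with
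\begin{equation}\label{PHIN}
\vp_n(\lambda)=\Bigl(\frac{n\sinh\omega}{\sinh n\omega}\Bigr)^{1/2},\qquad\lambda=4n^2\sinh^2(\omega/2).
\end{equation}
b) Let $r=0$ and denote by $f_n$ the density of $\rho^{(n)}$. There is a nonzero function $f_*\in L^1(-1,1)$ such that
\begin{equation}\label{RATE}
\int_{-1}^1\Bigl|f_n(c)-f(c)-\frac{f_*(c)}{n^2}\Bigr|\,dc=\cO\Bigl(\frac1{n^4}\Bigr).
\end{equation}
Hence the total variation, Kolmogorov and Wasserstein distances between $\rho^{(n)}$ and $\rho$ are each equivalent to a positive constant times $n^{-2}$.
\end{theo}

Our last theorem concerns the stable and explosive cases.

\begin{theo}\label{T-OU}
Let $\theta\neq0$.

\noindent a) For every $T>0$, the law of $\artanh\rho_T$ is given by \eqref{INV} and \eqref{DENS} with $\vp_T=D_T^{-1/2}$, where $\gamma=\sqrt{\theta^2+\lambda}$ and
\begin{equation}\label{DT}
\begin{split}
e^{-\theta T}D_T(\lambda)={}&\frac{\theta^2}{\gamma^3}\bigl(\gamma\cosh\gamma T-\theta\sinh\gamma T\bigr)\\
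&+\frac{\lambda}{T\gamma^4}\bigl(\gamma\sinh\gamma T-2\theta(\cosh\gamma T-1)\bigr).
\end{split}
\end{equation}
b) Assume $\theta<0$ and $r<c<1$. Put $s_c=\artanh c-\artanh r$ and
$$
I(c)=|\theta|\left(\frac{1-rc}{\sqrt{(1-r^2)(1-c^2)}}-1\right).
$$
One can find coefficients $d_{c,k}$ for which, as $T\to\infty$ and at every order $p$,
\begin{equation}\label{SHARPS}
\p(\rho_T\ge c)=\Bigl(\frac{1-r^2}{1-c^2}\Bigr)^{1/4}
\frac{\exp(-TI(c))}{\cosh(s_c/2)\sinh s_c\,\sqrt{2\pi|\theta|T}}
\left[1+\sum_{k=1}^p\frac{d_{c,k}}{T^k}+\cO\Bigl(\frac1{T^{p+1}}\Bigr)\right].
\end{equation}
For $-1<c<r$, the same expansion holds for $\p(\rho_T\le c)$ with $|s_c|$ in place of $s_c$.

\noindent c) Assume $\theta>0$ and $-1<c_1<c_2<1$. Whatever the value of $r$, as $T\to\infty$,
\begin{equation}\label{SHARPE}
\p(c_1\le\rho_T\le c_2)\sim2\left(\frac{c_2}{\sqrt{1-c_2^2}}-\frac{c_1}{\sqrt{1-c_1^2}}\right)\sqrt{\frac{\theta T}{\pi}}\,e^{-\theta T}.
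\end{equation}
\end{theo}

\begin{rem}
In the explosive case, the rate of decay is equal to $\theta$ on the whole interval $(-1,1)$, while $\rho_T$ converges to $\pm1$. A flat rate of the same height, with a jump at the limit point, was found in \cite{BCS} for the drift estimator.
\end{rem}

\begin{rem}
Lemma \ref{L-KEY} requires the two vectors to have the same covariance operator. Unequal drifts, and regressions on several independent walks, are not covered.
\end{rem}

\section{Proofs of the main results.}

\subsection{Proof of Theorem \ref{T-YULE}.}

Take $T=1$. The covariance operator of the centered Brownian path has eigenfunctions $\cos k\pi t$ and eigenvalues $\mu_k=(k\pi)^{-2}$, $k\ge1$. Hence
\begin{equation}\label{PHIB}
\vp(\lambda)=\Bigl(\frac{\sqrt\lambda}{\sinh\sqrt\lambda}\Bigr)^{1/2}.
\end{equation}
By Lemma \ref{L-KEY}, it remains only to establish \eqref{SERIES}.

In \eqref{INV}, choose $y_0=\pi^2/4$ and put $y=w^2$ with $\re w>0$. We get
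$$
F(s)=\frac{\sqrt a}{\pi i}\int\frac{dw}{\sqrt{\sin w\,\sinh aw}}
$$
along the hyperbola $\re(w^2)=\pi^2/4$, the root being positive at $w=\pi/2$. The closed region between this hyperbola and the line $\re w=\pi/2$ meets the real axis only at $\pi/2$. In this region the integrand is holomorphic and is $\cO(e^{-|\im w|/2})$. We may therefore move the contour to $w=\pi/2+it$, where $\sin w=\cosh t$.

On this line we use the uniformly convergent binomial expansion, as Anderson and Darling \cite{AD} did for the Cram\'er-von Mises statistic:
$$
\frac1{\sqrt{\sinh aw}}=\sqrt2\sum_{j=0}^\infty\binom{2j}{j}\frac{e^{-\kappa_jw}}{4^j},\qquad\kappa_j=\frac{(4j+1)a}2 .
$$
It leads to
\begin{equation}\label{SERIES2}
F(s)=\frac{\sqrt{2a}}{\pi}\sum_{j=0}^\infty\binom{2j}{j}\frac{e^{-\pi\kappa_j/2}}{4^j}\int_\R\frac{e^{-i\kappa_jt}}{\sqrt{\cosh t}}\,dt .
\end{equation}
The substitution $x=e^{2t}$ turns the last integral into a Beta integral,
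$$
\int_\R\frac{e^{-i\kappa t}}{\sqrt{\cosh t}}\,dt=\frac1{\sqrt2}\int_0^\infty\frac{x^{-3/4-i\kappa/2}}{\sqrt{1+x}}\,dx
=\frac1{\sqrt{2\pi}}\Bigl|\Gamma\Bigl(\frac14+\frac{i\kappa}2\Bigr)\Bigr|^2,
$$
and \eqref{SERIES} follows. All the derivatives of this integral with respect to $\kappa$ are bounded. Thus each differentiation of \eqref{SERIES2} only adds a polynomial factor in $\kappa_j$, and termwise differentiation is justified.\demend

\subsection{Proof of Theorem \ref{T-TAIL}.}

By Stirling's formula, $|\Gamma(1/4+iy)|^2$ is equal to $2\pi y^{-1/2}e^{-\pi y}$ times an asymptotic series in $y^{-2}$ with constant term $1$. In particular, the terms $j\ge1$ of \eqref{SERIES} sum to $\cO(e^{-5\pi a/2})$. The term $j=0$ gives, for suitable constants $e_k$,
\begin{equation}\label{EXPF}
F(s)=\frac4{\sqrt\pi}\,e^{-\pi a/2}\left[1+\sum_{k=1}^p\frac{e_k}{a^{2k}}+\cO\Bigl(\frac1{a^{2p+2}}\Bigr)\right],\qquad a=e^s\to\infty .
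\end{equation}
Now let $c=\tanh z$. Then $e^{z-\delta}=a_c$ and $A(z)^2=(1-rc)/(1-c^2)$. Insert \eqref{EXPF} into \eqref{TAIL} and factor out $4\pi^{-1/2}A(z)e^{-\pi a_c/2}$. The first term of \eqref{TAIL} leaves the bracket of \eqref{EXPF} at $a=a_c$. The second one leaves
$$
\int_0^\infty\frac{C(z,u)}{A(z)}\exp\Bigl(-\frac{\pi a_c}2(e^u-1)\Bigr)
\left[1+\sum_{k=1}^p\frac{e_ke^{-2ku}}{a_c^{2k}}+\cO\Bigl(\frac1{a_c^{2p+2}}\Bigr)\right]du .
$$
As $C/A=\cO(e^u)$, the range $u\ge\eta$ contributes an exponentially small amount for any fixed $\eta>0$. On $[0,\eta]$, we expand $C/A$ in powers of $u$ and of $e^{-2z}=e^{-2\delta}a_c^{-2}$, and we apply Watson's lemma \cite[Chapter 3]{O} in the variable $e^u-1$. We obtain an asymptotic series in $1/a_c$ whose first term is
$$
\frac{4+r}8\cdot\frac2{\pi a_c}.
$$
This proves \eqref{SHARP0} and gives $b_1$. Changing $Y$ into $-Y$ yields the other tail.\demend

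\subsection{Proof of Theorem \ref{T-RW}.}

The centered positions of a walk form a Gaussian vector in the orthogonal complement of the constants, and its $n-1$ increments are independent $\cN(0,1)$ variables. Its precision operator on this subspace is therefore the Laplacian of the path with $n$ vertices. After division of the positions by $n$, which leaves $\rho^{(n)}$ unchanged, the covariance eigenvalues are
\begin{equation}\label{MUN}
\mu_{k,n}=\frac1{4n^2\sin^2(k\pi/2n)},\quad1\le k\le n-1,\qquad\sum_k\mu_{k,n}=\frac16\Bigl(1-\frac1{n^2}\Bigr).
\end{equation}
The identity $\prod_{k=1}^{n-1}(2\cosh\omega-2\cos(k\pi/n))=\sinh n\omega/\sinh\omega$ gives \eqref{PHIN}, and part a) follows from Lemma \ref{L-KEY}.

For part b), we denote with an index $n$ the quantities attached to the walks, and we use the following expansion.

\begin{lem}\label{L-RW}
There is an even function $q_*$ of class $C^1$, not identically zero, such that for $j=0,1$ and uniformly in $s\ge0$,
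$$
q_*^{(j)}(s)=\cO(e^{-3s}),\qquad q_n^{(j)}(s)=q^{(j)}(s)+\frac{q_*^{(j)}(s)}{n^2}+\cO\Bigl(\frac{e^{-3s}}{n^4}\Bigr).
$$
\end{lem}

\noindent{\bf Proof.} See Appendix B.\demend

Let $r=0$, and let $g_*$ be the right-hand side of \eqref{DENS} with $q_*$ in place of $q$. Since $m(z,s)\ge\cosh z$ for $s\ge|z|$, Lemma \ref{L-RW} gives $g_*(z)=\cO(e^{-2|z|})$ and
$$
g_n(z)=g(z)+n^{-2}g_*(z)+\cO(n^{-4}e^{-2|z|}).
$$
This is \eqref{RATE}, with $f_*(\tanh z)=g_*(z)\cosh^2z$.

Suppose that the continuous function $g_*$ vanishes identically. Put $Q_*(s)=q_*(s)\cosh s$. An integration by parts shows that, for all $z\ge0$,
$$
Q_*(z)=\int_z^\infty Q_*(s)\,\pi_z(s)\,ds,\qquad\pi_z(s)=-\cosh z\,\frac{\partial}{\partial s}\frac1{M(\cosh s,\cosh z)}.
$$
As $M(\cosh s,\cosh z)$ increases from $\cosh z$ to infinity, $\pi_z$ is a probability density on $(z,\infty)$. The function $|Q_*|$ is continuous, nonzero and tends to zero at infinity. At the largest point $z\ge0$ where it attains its maximum, the above identity is impossible. Hence $f_*\neq0$.

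It follows that the primitive of $f_*$ vanishing at $-1$ is also nonzero. The three distances are, up to $\cO(n^{-4})$, equal to $n^{-2}$ times half the $L^1$ norm of $f_*$, the supremum norm of this primitive, and its $L^1$ norm.\demend

\subsection{Proof of Theorem \ref{T-OU} a) and b).}

Part a) follows from Lemma \ref{L-KEY} once \eqref{DT} is known. This formula is proved in Appendix C, together with the next lemma. We write $F_T$ for the function $F$ at horizon $T$, and $J(s)=|\theta|(\cosh s-1)$.

\begin{lem}\label{L-STA}
Let $\theta<0$. For all $s>0$ and $T>0$, we have $F_T(s)\le2e^se^{-TJ(s)}$. Moreover, there are smooth functions $\beta_k$ such that, at every order $p$ and uniformly on compact subsets of $(0,\infty)$,
$$
F_T(s)=\frac{e^{-TJ(s)}}{\cosh(s/2)\sinh s\,\sqrt{2\pi|\theta|T\cosh s}}
\left[1+\sum_{k=1}^p\frac{\beta_k(s)}{T^k}+\cO\Bigl(\frac1{T^{p+1}}\Bigr)\right].
$$
\end{lem}

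Apply \eqref{TAIL} with $z=\artanh c$, so that $z-\delta=s_c$ and $J(s_c)=I(c)$. Since
$$
\frac{A(z)}{\sqrt{\cosh s_c}}=\Bigl(\frac{1-r^2}{1-c^2}\Bigr)^{1/4},
$$
the term $A(z)F_T(s_c)$ has an expansion of the form \eqref{SHARPS}.

In the integral of \eqref{TAIL}, the range $u\ge1$ contributes $\cO(e^{-TJ(s_c+1)})$, by the first bound of Lemma \ref{L-STA}. On $[0,1]$, the derivative $J'(s_c+u)$ is bounded away from zero. Repeated integration by parts then gives $T^{-3/2}e^{-TI(c)}$ times an asymptotic series in $1/T$. This only modifies the coefficients $d_{c,k}$ with $k\ge1$. The case $c<r$ follows by changing $Y$ into $-Y$.\demend

\subsection{Proof of Theorem \ref{T-OU} c).}

Let $U$ and $V$ be the centered paths of two independent explosive processes. Denote by $\sigma_1\ge\sigma_2$ the singular values of the map $\mathcal X:x\mapsto x_1U+x_2V$ from $\R^2$ to $L^2[0,T]$. The variable $R$ of Appendix A satisfies $e^R=\sigma_1/\sigma_2$.

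Put $t_j=c_j/\sqrt{1-c_j^2}$. By \eqref{CONDT}, the conditional probability of $\{c_1\le\rho_T\le c_2\}$ given $R$ is a function of $R$ which does not depend on $T$. This function is $\cO(e^{-R})$ on $[0,\infty)$, and it is equivalent to
\begin{equation}\label{CONDE}
\frac2\pi(t_2-t_1)\,e^{-R},\qquad R\to\infty .
\end{equation}
We thus have to study $e^{-R}$.

Before centering, each process can be written as $e^{\theta t}\xi_i-N^i_t$, where
$$
\xi_i=\int_0^\infty e^{-\theta v}\,dB^i_v,\qquad N^i_t=\int_t^\infty e^{\theta(t-v)}\,dB^i_v
$$
and $B^1,B^2$ are independent. The vector $G=\sqrt{2\theta}\,\xi$ is standard Gaussian in $\R^2$. The processes $N^1$ and $N^2$ are independent and stationary with covariance $e^{-\theta|t-v|}/(2\theta)$, so their covariance operator on $L^2[0,T]$ has norm at most $\theta^{-2}$.

Let $h$ be the centered version of $t\mapsto e^{\theta t}$, which satisfies $\|h\|\sim e^{\theta T}/\sqrt{2\theta}$. Then $\mathcal Xx=\langle\xi,x\rangle h-\mathsf Nx$, where $\mathsf N$ is built from the centered paths of $N^1$ and $N^2$. The family $\|\mathsf N\|/\sqrt T$ is bounded in every $L^p$. The ergodic theorem gives $\mathsf N^*\mathsf N/T\to\mathrm{Id}/(2\theta)$, and the vector $\mathsf N^*h/\|h\|$ is bounded in $L^2$.

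Weyl's inequalities give
\begin{equation}\label{WEYL}
\bigl|\sigma_1-|\xi|\,\|h\|\bigr|\le\|\mathsf N\|,\qquad\sigma_2\le\|\mathsf N\| .
\end{equation}
Let $x=\xi/|\xi|$ and let $x'$ be a unit vector orthogonal to $x$. The product $\sigma_1\sigma_2$ is the area of the parallelogram spanned by $|\xi|h-\mathsf Nx$ and $\mathsf Nx'$. Hence
$$
\sigma_1\sigma_2=|\xi|\,\|h\|\Bigl(\|\mathsf Nx'\|^2-\frac{\langle h,\mathsf Nx'\rangle^2}{\|h\|^2}\Bigr)^{1/2}+\cO(\|\mathsf N\|^2).
$$
Consequently $\sigma_2/\sqrt T\to(2\theta)^{-1/2}$ in probability. With $\varepsilon_T=\sqrt{2\theta T}\,e^{-\theta T}$, we obtain
$$
\frac{e^{-R}}{\varepsilon_T}\longrightarrow\frac1{|G|}\qquad\text{in probability.}
$$
In addition, \eqref{WEYL} and $e^{-R}\le1$ imply $e^{-R}\le2\|\mathsf N\|/(|\xi|\,\|h\|)$. Since $\E|\xi|^{-p}$ is finite for $p<2$, H\"older's inequality shows that $e^{-R}/\varepsilon_T$ is bounded in $L^{3/2}$. We may therefore take expectations in \eqref{CONDE}. As $\E|G|^{-1}=\sqrt{\pi/2}$, this gives \eqref{SHARPE}.\demend

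\appendix
\section{Appendix A: Proof of the key Lemma \ref{L-KEY}.}

\subsection{The inversion formula.}

For $\re y=y_0$, we have $\E[\exp(yZ(s)/2)]=\vp(-y)\vp(e^{2s}y)$. Keeping three factors of the product and bounding the others by $(1-\mu_ky_0)^{-1/2}$, we see that $|\vp(-y)|=\cO(|y|^{-3/2})$ on this line. Moreover, for each $j\ge0$,
\begin{equation}\label{DECAY}
\bigl|(\lambda\partial_\lambda)^j\vp(\lambda)\bigr|\le C_j(1+|\lambda|)^{-3/2},\qquad\re\lambda\ge0 .
\end{equation}
If $K$ has finite rank, \eqref{DECAY} is read off the product. Otherwise, $\vp$ decays faster than any power on $\re\lambda\ge-y_0$, and \eqref{DECAY} follows from Cauchy's estimates.

Since $Z(s)$ has no atom, Laplace inversion gives \eqref{INV}. By \eqref{DECAY} we can differentiate under the integral, and $|e^{2s}y|\ge e^{2s}y_0$ yields the bound $\cO(e^{-3s})$. Exchanging $U$ and $V$ shows that $q$ is even.

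\subsection{The density.}

{\bf Step 1.} {\it Polar coordinates.} The Gram matrix $S$ of $(U,V)$ is almost surely positive definite, with $S_{12}\neq0$. Define $R>0$ and an angle $\psi$ by
$$
\frac{(S_{11}+S_{22},\;S_{11}-S_{22},\;2S_{12})}{2\sqrt{\det S}}=(\cosh R,\;\sinh R\cos\psi,\;\sinh R\sin\psi).
$$
A rotation of the pair $(U,V)$ preserves its law, preserves $R$, and shifts $\psi$ by twice the angle of rotation. Hence $\psi$ is uniform and independent of $R$. We have
\begin{equation}\label{POLL}
\tanh L=\tanh R\,\cos\psi .
\end{equation}
Up to a constant factor, $(X,Y)$ has the law of
$$
\bigl(U\cosh(\delta/2)+V\sinh(\delta/2),\;U\sinh(\delta/2)+V\cosh(\delta/2)\bigr).
$$
The Gram matrix of this pair has determinant $\det S$. Its off-diagonal entry is $\frac12(S_{11}+S_{22})\sinh\delta+S_{12}\cosh\delta$. We may thus assume that
\begin{equation}\label{POLZ}
\sinh\zeta=\sinh\delta\,\cosh R+\cosh\delta\,\sinh R\,\sin\psi .
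\end{equation}

Condition on $\cosh R=x$. By \eqref{POLL}, the density of $L$ at $s$ is
\begin{equation}\label{CONDL}
\frac{x}{\pi v\sqrt{x^2-v^2}}\,\mathbf 1_{\{x>v\}},\qquad v=\cosh s .
\end{equation}
Put $w_\pm=\cosh(z\pm\delta)$. One checks that
$$
(x^2-1)\cosh^2\delta-(\sinh z-x\sinh\delta)^2=(x-w_-)(x+w_+).
$$
Hence, by \eqref{POLZ}, the conditional density of $\sinh\zeta$ at $\sinh z$ is
\begin{equation}\label{CONDT}
\frac{\mathbf 1_{\{x>w_-\}}}{\pi\sqrt{(x-w_-)(x+w_+)}} .
\end{equation}

\noindent{\bf Step 2.} {\it The law of $R$.} Define $Q$ on $[1,\infty)$ by $Q(\cosh s)=q(s)\cosh s$. Since $q$ is smooth and even, $Q$ is of class $C^1$ on $[1,\infty)$. By part a), $Q(v)=\cO(v^{-2})$ and $Q'(v)=\cO(v^{-3})$.

Averaging \eqref{CONDL}, we have for almost every $v$
$$
Q(v)=\frac1\pi\,\E\Bigl[\frac{\cosh R}{\sqrt{\cosh^2R-v^2}}\,\mathbf 1_{\{\cosh R>v\}}\Bigr].
$$
For $1\le x<x'$, the integral of $2v\,\bigl((v^2-x^2)(x'^2-v^2)\bigr)^{-1/2}$ over $(x,x')$ is equal to $\pi$. Tonelli's theorem and an integration by parts therefore give
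$$
\E\bigl[\cosh R\,\mathbf 1_{\{\cosh R>x\}}\bigr]=\int_x^\infty\frac{2vQ(v)}{\sqrt{v^2-x^2}}\,dv=-2\int_x^\infty Q'(v)\sqrt{v^2-x^2}\,dv .
$$
Differentiating in $x$, we find that $\cosh R$ has density
\begin{equation}\label{ABEL}
-2\int_x^\infty\frac{Q'(v)}{\sqrt{v^2-x^2}}\,dv,\qquad x>1 .
\end{equation}

\noindent{\bf Step 3.} {\it An elliptic integral.} For $v>w_-$, the substitution $u^2=(x-w_-)/(v-x)$ and \eqref{AGM} give
\begin{align*}
\int_{w_-}^v&\frac{dx}{\sqrt{(v-x)(x-w_-)(x+v)(x+w_+)}}\\
&=\int_0^\infty\frac{2\,du}{\sqrt{\bigl(w_-+v+2vu^2\bigr)\bigl(w_-+w_++(v+w_+)u^2\bigr)}}\\
&=\frac{\pi}{M\bigl(\sqrt{2v(w_-+w_+)},\sqrt{(v+w_-)(v+w_+)}\bigr)}.
\end{align*}
Since $w_-+w_+=2\cosh z\cosh\delta$, the last expression is $\pi/(2m(z,s))$ when $v=\cosh s$.

We now integrate \eqref{CONDT} against \eqref{ABEL}. Fubini's theorem applies because $Q'$ is integrable and $m$ is bounded below. The density of $\sinh\zeta$ at $\sinh z$ is thus
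$$
-\int_{|z-\delta|}^\infty\frac{Q'(\cosh s)\sinh s}{m(z,s)}\,ds,
$$
which proves \eqref{DENS}.

\medskip
\noindent{\bf Step 4.} {\it The second moment.} Let $r=0$. Then $1-\tanh^2\zeta=(1+\sinh^2R\sin^2\psi)^{-1}$, whose mean in $\psi$ is $1/\cosh R$. For $v=\cosh s$,
$$
\int_1^v\frac{dx}{x\sqrt{v^2-x^2}}=\frac{s}{\cosh s}.
$$
Therefore \eqref{ABEL} gives
$$
1-\E[\tanh^2\zeta]=-2\int_0^\infty\bigl(q(s)\cosh s\bigr)'\frac{s}{\cosh s}\,ds=2\int_0^\infty q(s)(1-s\tanh s)\,ds,
$$
which is equal to $1-\E[L\tanh L]$.

\subsection{The tail formula.}

In this subsection the constants may depend on $\delta$. Put
$$
H(z,s)=\cosh z\,\cosh s\;\frac{\partial}{\partial s}\frac1{m(z,s)} .
$$
In \eqref{DEFM}, the first two derivatives in $s$ of $\alpha^2$ and $\beta^2$ are $\cO(\alpha^2)$ and $\cO(\beta^2)$ respectively. We also have $2\beta^2\ge\alpha^2$. By the first integral in \eqref{AGM}, the first two derivatives of $1/m$ in $s$ are then $\cO(1/\alpha)$, so that
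\begin{equation}\label{BOUNDH}
|H(z,s)|+|\partial_sH(z,s)|=\cO\bigl(\sqrt{\cosh z\,\cosh s}\bigr).
\end{equation}

At $s=z-\delta$ we have $\alpha=\beta=m$, and $\cosh z\cosh s/m=A(z)$. An integration by parts in \eqref{DENS} gives, for $z\ge\delta$,
$$
g(z)=A(z)\,q(z-\delta)+\int_{z-\delta}^\infty H(z,s)\,q(s)\,ds .
$$
Integrating this identity, we get
$$
\p(\zeta\ge z)=\int_{z-\delta}^\infty k(z,s)\,q(s)\,ds,\qquad k(z,s)=A(s+\delta)+\int_z^{s+\delta}H(y,s)\,dy .
$$
By \eqref{BOUNDH}, $k$ and $\partial_sk$ are $\cO(e^s)$, uniformly in $\delta\le z\le s+\delta$. This justifies the exchange of integrals. A further integration by parts gives \eqref{TAIL} with
\begin{equation}\label{DEFC}
C(z,u)=A'(s+\delta)+H(s+\delta,s)+\int_z^{s+\delta}\partial_sH(y,s)\,dy,\qquad s=z-\delta+u .
\end{equation}
As $e^z=\cO(A(z))$, we also obtain $C/A=\cO(e^u)$.

Next, $e^{-z}\cosh(z+b)=(e^b+e^{-2z}e^{-b})/2$ is positive and analytic in $(e^{-2z},b)$, including at $e^{-2z}=0$. The function $M$ is analytic and homogeneous of degree one. After the substitution $y=z+u'$ in \eqref{DEFC}, it follows that $e^{-z}C(z,u)$ is analytic in $(e^{-2z},u)$. The same is true of the positive function $e^{-z}A(z)$.

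Finally, at $s=z-\delta$, the symmetry of $M$ gives $\partial_s\log m=\frac12(\partial_s\log\alpha+\partial_s\log\beta)$. As $z\to\infty$, this converges to
$$
\frac14\Bigl(1+\frac12+\frac1{1+e^{2\delta}}\Bigr)=\frac{4-r}8 .
$$
Since $H(z,z-\delta)=-A(z)\,\partial_s\log m$ and $A'/A\to1$, the limit of $C(z,0)/A(z)$ is $(4+r)/8$.\demend

\section{Appendix B: On the expansion for random walks.}

We prove Lemma \ref{L-RW}. Let $\vp$ be given by \eqref{PHIB} and put
$$
\vp_*(\lambda)=\Bigl(\frac{\lambda^{3/2}\coth\sqrt\lambda}{48}+\frac\lambda{16}\Bigr)\vp(\lambda)=\frac{\lambda\vp(\lambda)-\lambda^2\vp'(\lambda)}{12}.
$$

\noindent{\bf Step 1.} {\it For every $\ell\ge1$ and all large $n$, uniformly on $\re\lambda\ge-2$,}
\begin{equation}\label{EXPPHI}
\vp_n(\lambda)=\vp(\lambda)+\frac{\vp_*(\lambda)}{n^2}+\cO\Bigl(\frac1{n^4(1+|\lambda|)^\ell}\Bigr).
\end{equation}
By \eqref{MUN}, we have $\mu_{k,n}\ge(k\pi)^{-2}$ and $\prod_k(1-2\mu_{k,n})\ge2/3$. Keep a fixed number of factors in the product defining $\vp_n$, and bound the others by $(1-2\mu_{k,n})^{-1/2}$. This shows that $\vp_n$ is $\cO((1+|\lambda|)^{-\ell'})$ on the half-plane for any given $\ell'$, uniformly in large $n$. The same bound holds for $\vp$ and $\vp_*$. This proves \eqref{EXPPHI} when $|\lambda|\ge\sqrt n$.

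For $1\le|\lambda|\le\sqrt n$, put $w=\sqrt\lambda$. Then $w$ stays at a positive distance from $i\pi\mathbb Z$, so $\coth$ is bounded in a fixed neighborhood of these points $w$. In \eqref{PHIN}, we have
$$
n\omega=w-\frac{w^3}{24n^2}+\cO\Bigl(\frac{|w|^5}{n^4}\Bigr),\qquad n\sinh\omega=w\Bigl(1+\frac{w^2}{4n^2}\Bigr)^{1/2}.
$$
Taylor's formula gives
$$
\frac{\vp_n(\lambda)}{\vp(\lambda)}=1+\frac1{n^2}\Bigl(\frac{w^3\coth w}{48}+\frac{w^2}{16}\Bigr)+\cO\Bigl(\frac{|\lambda|^3}{n^4}\Bigr),
$$
and \eqref{EXPPHI} follows in this range. The maximum principle extends it to $|\lambda|\le1$.

\medskip
\noindent{\bf Step 2.} {\it The expansion of $q_n$.} By Cauchy's estimates, \eqref{EXPPHI} remains true on $\re\lambda\ge-1$ after $\lambda\partial_\lambda$ is applied once or twice. Insert it into \eqref{INV} with $y_0=1$, and differentiate in $s$. We obtain the estimates of Lemma \ref{L-RW}, with
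$$
q_*(s)=-\frac{d}{ds}\,\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\bigl(\vp_*(-y)\vp(e^{2s}y)+\vp(-y)\vp_*(e^{2s}y)\bigr)\frac{dy}y .
$$
The function $q_*$ is even, being the pointwise limit of $n^2(q_n-q)$.

\medskip
\noindent{\bf Step 3.} {\it The function $q_*$ is not zero.} Otherwise, Step 2 would give $\E[e^{2L_n}]=\E[e^{2L}]+\cO(n^{-4})$. Let $\Xi=\|U\|^2$ in the Brownian case, so that $\E[\Xi]=1/6$. We have
$$
\int_0^\infty\vp\,d\lambda=2\,\E[\Xi^{-1}],\qquad\int_0^\infty\vp_*\,d\lambda=\frac14\int_0^\infty\lambda\vp\,d\lambda=\E[\Xi^{-2}].
$$
By independence, \eqref{MUN} and \eqref{EXPPHI},
\begin{align*}
\E[e^{2L_n}]&=\frac16\Bigl(1-\frac1{n^2}\Bigr)\cdot\frac12\int_0^\infty\vp_n\,d\lambda\\
&=\E[e^{2L}]+\frac{\E[\Xi^{-2}]-2\,\E[\Xi^{-1}]}{12n^2}+\cO\Bigl(\frac1{n^4}\Bigr).
\end{align*}
Jensen's inequality gives $\E[\Xi^{-2}]\ge\E[\Xi^{-1}]^2\ge6\,\E[\Xi^{-1}]$. The coefficient of $n^{-2}$ is thus positive, a contradiction.\demend

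\section{Appendix C: On the Ornstein-Uhlenbeck transform.}

\subsection{Proof of \eqref{DT}.}

Let $K_0$ be the covariance operator of the uncentered process on $L^2[0,T]$. Write $\mathsf c=\cosh\gamma T$ and $\mathsf s=\sinh\gamma T$. The classical formula for the Laplace transform of $\int_0^TX_t^2\,dt$, see \cite[Section 17.3]{LS}, reads
\begin{equation}\label{CM}
\det(1+\lambda K_0)=e^{\theta T}\,\frac{\gamma\mathsf c-\theta\mathsf s}{\gamma}.
\end{equation}
Centering removes the projection on the constants, which has rank one. For $\lambda>0$, we therefore have
$$
D_T(\lambda)=\det(1+\lambda K_0)\Bigl(1-\frac\lambda T\int_0^Tu(t)\,dt\Bigr),\qquad u=(1+\lambda K_0)^{-1}K_0\mathbf 1 .
$$
The function $u$ solves $-u''+\gamma^2u=1$ with $u(0)=0$ and $u'(T)=\theta u(T)$. Thus
$$
\gamma^2u(t)=1-\cosh\gamma t+\frac{\gamma\mathsf s-\theta(\mathsf c-1)}{\gamma\mathsf c-\theta\mathsf s}\sinh\gamma t,
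$$
and
$$
\int_0^Tu(t)\,dt=\frac T{\gamma^2}-\frac{\gamma\mathsf s-2\theta(\mathsf c-1)}{\gamma^3(\gamma\mathsf c-\theta\mathsf s)} .
$$
As $1-\lambda/\gamma^2=\theta^2/\gamma^2$, this gives \eqref{DT} for $\lambda>0$. Both sides are entire functions of $\lambda$, so the identity holds everywhere.\demend

\subsection{Proof of Lemma \ref{L-STA}.}

Let $\theta<0$. Young's inequality gives $\mu_1\le\|K_0\|\le\theta^{-2}$. Testing against a fixed function with mean zero supported in $[0,1]$ shows that $\mu_1$ is bounded away from zero for $T\ge1$.

Put $a=e^s$, $\gamma_1=\sqrt{\theta^2-y}$, $\gamma_2=\sqrt{\theta^2+a^2y}$ and
$$
\Lambda(y)=|\theta|-\frac{\gamma_1+\gamma_2}2 .
$$
At the point $y_s=\theta^2(1-a^{-2})$, which belongs to $(0,1/\mu_1)$, we have $\gamma_1=|\theta|/a$ and $\gamma_2=|\theta|a$. Hence
\begin{equation}\label{SADDLE}
\Lambda(y_s)=-J(s),\qquad\Lambda'(y_s)=0,\qquad y_s^2\Lambda''(y_s)=|\theta|\sinh^2s\,\cosh s .
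\end{equation}

\noindent{\bf Step 1.} {\it The upper bound.} Centering decreases the norm of the path, so \eqref{CM} gives $D_T(-y_s)\ge\frac12e^{(\theta+\gamma_1)T}$. For $\lambda>0$, all the terms of \eqref{DT} are positive, whence $D_T(a^2y_s)\ge\frac12a^{-2}e^{(\theta+\gamma_2)T}$. By Markov's inequality,
$$
F_T(s)\le\vp_T(-y_s)\vp_T(a^2y_s)\le2a\,e^{-TJ(s)} .
$$

\noindent{\bf Step 2.} {\it The contribution of the saddle point.} From now on, $s$ belongs to a compact subset of $(0,\infty)$. In a complex neighborhood of any compact subset of $(-\theta^2,\infty)$, formula \eqref{DT} gives, for some $\epsilon>0$,
$$
D_T(\lambda)=\frac{e^{(\theta+\gamma)T}}2\Bigl(\frac{\theta^2(\gamma-\theta)}{\gamma^3}+\frac{\lambda(\gamma-2\theta)}{T\gamma^4}+\cO(e^{-\epsilon T})\Bigr).
$$
For $|y-y_s|\le2\eta$ with $\eta$ small, we thus have a decomposition of the type used in \cite{BCS},
$$
\vp_T(-y)\vp_T(a^2y)=e^{T\Lambda(y)}h_T(y).
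$$
Here $h_T$ is holomorphic and has a uniform asymptotic expansion in powers of $1/T$, with coefficients analytic in $(s,y)$. Its leading term at $y_s$ is
$$
\frac{2}{\sqrt{(1+a)(1+a^{-1})}}=\frac1{\cosh(s/2)} .
$$
By \eqref{SADDLE}, we can also choose $\eta$ and $\epsilon$ so that $\re\Lambda(y_s+it)\le-J(s)-\epsilon t^2$ for $|t|\le\eta$.

Take $y_0=y_s$ in \eqref{INV}. The saddle point method \cite[Chapter 4]{O} shows that the segment $|t|\le\eta$ contributes
$$
\frac{e^{-TJ(s)}}{\cosh(s/2)\,y_s\sqrt{2\pi T\Lambda''(y_s)}}
$$
times a uniform asymptotic series in $1/T$, with smooth coefficients and constant term $1$. By \eqref{SADDLE}, this is the expansion stated in the lemma.

\medskip
\noindent{\bf Step 3.} {\it The rest of the contour.} On a vertical line, each factor $|1+\mu_k\lambda|$ increases with $|\im\lambda|$. For $|t|\ge\eta$, we bound every factor of $|\vp_T(-y)\vp_T(a^2y)|$ by its value at $t=\eta$, except $|1+\mu_1a^2y|^{-1/2}$. Since $\mu_1$ is bounded away from zero and infinity, we get
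$$
\bigl|\vp_T(-y)\vp_T(a^2y)\bigr|=\cO\bigl(|t|^{-1/2}e^{-TJ(s)-\epsilon\eta^2T}\bigr),\qquad y=y_s+it .
$$
This bound is integrable against $dt/|y|$. The range $|t|\ge\eta$ is therefore exponentially smaller than the contribution of the saddle point.\demend

\end{document}
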